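\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\la}{\lambda}
\newcommand{\tab}[1]{\begin{array}{llll}#1\end{array}}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Swap}{Swap}

\title[The Foata Map on Tableaux as a Product of Involutions]{The Foata Map on Standard Young Tableaux as a Product of Involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haglund and Stevens introduced a statistic $\Inv$ on standard Young tableaux, together with a Foata-type bijection carrying it to the major index. We give a short proof of their theorem by showing that their map is a product of involutions, each of which exchanges two consecutive entries or does nothing. The proof also holds for skew shapes.
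\end{abstract}

\maketitle

\section{Introduction}

Two classical statistics on a permutation $\sigma=\sigma_1\cdots\sigma_n$ are the number $\inv(\sigma)$ of pairs $i<j$ with $\sigma_i>\sigma_j$, and the sum $\maj(\sigma)$ of the indices $i$ with $\sigma_i>\sigma_{i+1}$. They are equidistributed over $S_n$ by a theorem of MacMahon \cite{MacM}. Foata \cite{Foa} explained this by a bijection which repeatedly cuts a word into blocks and cycles each block.

Haglund and Stevens \cite{HSt} carried this picture over to standard Young tableaux. They defined a statistic $\Inv$ and a map $\Psi$, composed of block-cycling maps $\Psi_k$, and proved that $\Psi$ is a bijection with $\Inv(T)=\maj(\Psi(T))$. The blocks of $\Psi_k$ are determined by a lattice path in $T$, and the difficulty is that cycling them alters the path. The proof in \cite{HSt} analyzes the geometry of the blocks, gives a six-step algorithm which rebuilds the path and the blocks together, and verifies by cases that this algorithm inverts $\Psi_k$. Later, Haglund and Sergel \cite{HSe} observed that $\Psi_k$ can be carried out by successive swaps of consecutive entries, and showed that these swaps preserve standardness. For invertibility they rely on the algorithm of \cite{HSt}.

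In this article we remove the need for that algorithm. The idea is that the decision to swap $j-1$ and $j$ can be read off from a single point of the path, and that this point depends only on the entries greater than $j$. Each swap is therefore an involution. One short statement, Lemma \ref{sep}, justifies this and also supplies all the geometry needed to compare $\Inv$ with $\maj$.

The swaps themselves are those of \cite{HSe}, and our final count of inversion pairs follows the one in \cite{HSt}. Writing a bijection as a product of involutions is a familiar device. Haiman \cite{Hai} and Malvenuto and Reutenauer \cite{MR} used it for promotion (see \cite{Sta}), and Assaf \cite{Ass} used it for other Foata-type maps on words and tableaux. Our proof does not depend on any result from these papers.

Section \ref{background} fixes notation, and Section \ref{statistic} recalls the definitions of $\Psi$ and $\Inv$. The proof is in Section \ref{bijection}. Section \ref{extensions} treats skew shapes and the truncated maps of \cite{HSe}.

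\section{Definitions and Background}\label{background}

We draw a partition $\la$ of $n$ in the first quadrant, with its longest row at the bottom. The set $SYT(\la)$ consists of the fillings of its cells by $1,\dots,n$ which increase to the right and upwards. We write $T(x)$ for the entry of $T$ in the cell $x$. The set $\Des(T)$ consists of those $i$ for which $i+1$ lies in a higher row than $i$, and $\maj(T)$ is the sum of its elements.

The \emph{corner} of a cell is its lower left vertex. Its \emph{neighbors} are the cells directly south and directly west of it, when these belong to the shape. The horizontal and vertical lines through a lattice point $P$ cut the plane into four quadrants, so every cell is exactly one of NE, NW, SW, SE of $P$. Note that a cell is NE of its own corner. If $T$ is standard and $P$ is the corner of its cell $p$, then:
\begin{enumerate}
\item[(A)] every cell of $T$ which is NE of $P$ has entry at least $T(p)$;
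\item[(B)] if a cell $x$ of $T$ is SW of $P$, then $p$ has both neighbors, and both have entries greater than $T(x)$.
\end{enumerate}

\section{The $\Inv$ Statistic on Standard Young Tableaux}\label{statistic}

The three definitions in this section are those of \cite{HSt}. Let $T\in SYT(\la)$ and $1\le k\le n$.

\begin{definition}
Begin at the cell containing $k$, and pass repeatedly to the neighbor with the largest entry, until a cell without neighbors is reached. The lattice path $\pi(T,k)$ joins the corners of the cells visited.
\end{definition}

A cell is \emph{below} the path if it is SE of some lattice point of the path, and \emph{above} the path if it is NW of some such point. No cell is both, since the path takes only south and west steps. A cell of $T$ which is not NE of the initial point is one or the other: by (B) it is not SW of the final point, and a unit step cannot turn SW into NE. In particular, by (A), each of the entries $1,\dots,k-1$ lies on exactly one side of $\pi(T,k)$.

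\begin{definition}\label{defpsi}
Call an entry $j<k$ a \emph{leader} if it lies on the same side of $\pi(T,k)$ as $1$. Cut the sequence $1,2,\dots,k-1$ into \emph{blocks} by starting a new block at each leader. The filling $\Psi_k(T)$ is obtained from $T$ by cycling every block $a,a+1,\dots,b$, that is, by replacing $a$ with $b$ and lowering each of $a+1,\dots,b$ by one.
\end{definition}

Lemma \ref{factor} will show that $\Psi_k(T)$ is standard. The maps $\Psi_1$ and $\Psi_2$ do nothing, and we set $\Psi=\Psi_3\circ\cdots\circ\Psi_n$. Put $T_n=T$ and $T_{k-1}=\Psi_k(T_k)$. Since $\Psi_k$ moves only entries less than $k$, the entry $k$ occupies the same cell in $T_k$ as in $\Psi(T)$. Hence exactly one of the paths $\pi(T_k,k)$, $1\le k\le n$, starts at the corner of any given cell.

\begin{definition}
This path is the \emph{inversion path} of the cell. An \emph{inversion pair} of $T$ is a pair of cells $(u,v)$ such that $T(u)>T(v)$ and $v$ is below the inversion path of $u$. The number of inversion pairs is $\Inv(T)$.
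\end{definition}

For example, let
$$T=\tab{5\\3&6&8\\1&2&4&7}\qquad\text{so that}\qquad \Psi(T)=\tab{4\\3&5&8\\1&2&6&7}.$$
The path $\pi(T,8)$ joins the corners of the cells containing $8,6,3,1$. The entries below it are $1,2,4,7$, so the blocks are $1\,|\,2\,3\,|\,4\,5\,6\,|\,7$. Naming cells by their entries in $T$, the inversion pairs are
$$81,\ 82,\ 84,\ 87,\quad 62,\ 64,\quad 51,\ 52,\ 53,\ 54,\quad 31,\ 32.$$
Thus $\Inv(T)=12$, and $\maj(\Psi(T))=2+3+7=12$.

\section{The bijection}\label{bijection}

Our goal is the following result of Haglund and Stevens \cite[Theorem 4.1]{HSt}.

\begin{theorem}\label{main}
For every partition $\la$, the map $\Psi$ is a bijection of $SYT(\la)$ onto itself, and $\Inv(T)=\maj(\Psi(T))$ for all $T\in SYT(\la)$.
\end{theorem}

We begin by stopping the path early.

\begin{definition}
Let $1\le j<k\le n$. Follow the cells visited by $\pi(T,k)$, and halt at the first one which has no neighbor with entry greater than $j$. The corner of this cell is the \emph{pivot} $P_j(T,k)$. For $j\ge2$, let $\tau_{j,k}(T)$ be obtained from $T$ by exchanging $j-1$ and $j$ if one of them is NW of $P_j(T,k)$ and the other is SE of it. Otherwise let $\tau_{j,k}(T)=T$.
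\end{definition}

The cell at which we halt has entry greater than $j$. Each step before it, and the decision to halt, is determined by the positions of the entries greater than $j$. So \emph{$P_j(T,k)$ depends only on those positions.}

\begin{lemma}\label{invol}
The map $\tau_{j,k}$ is an involution of $SYT(\la)$.
\end{lemma}

\begin{proof}
Cells NW and SE of the same point share no row or column, so exchanging consecutive entries between them leaves the tableau standard. The exchange does not move the pivot, so a second application of $\tau_{j,k}$ undoes it.
\end{proof}

\begin{lemma}\label{sep}
Let $1\le j<k$ and $P=P_j(T,k)$. Among the entries $1,\dots,j$ of $T$, the largest one below $\pi(T,k)$, if there is one, is SE of $P$. The largest one above $\pi(T,k)$, if there is one, is NW of $P$.
\end{lemma}

\begin{proof}
Let $p$ be the cell with corner $P$, and let $x$ be the cell of the largest entry at most $j$ below the path. Then $x$ is not NW of $P$, since it is not above the path. It is not NE of $P$, by (A), since $T(p)>j$. If it were SW of $P$, then (B) would give a south neighbor $s$ of $p$ with $T(x)<T(s)$, and $T(s)\le j$ by the choice of $p$. As $s$ is SE of $P$, it is below the path, contrary to the choice of $x$. So $x$ is SE of $P$. The second statement is proved in the same way, using the west neighbor.
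\end{proof}

\begin{lemma}\label{factor}
We have $\Psi_k=\tau_{k-1,k}\circ\cdots\circ\tau_{3,k}\circ\tau_{2,k}$. When this product is applied to $T$, the factor $\tau_{j,k}$ makes an exchange exactly when $j$ is not a leader of $T$. The exchange moves $j$ from the NW cell to the SE cell if $1$ is below $\pi(T,k)$, and from the SE cell to the NW cell if $1$ is above.
\end{lemma}

\begin{proof}
Let $x_i$ be the cell of $i$ in $T$. Throughout, sides and leaders refer to $T$ and $\pi(T,k)$. Cycling a block $a,\dots,b$ amounts to exchanging $a$ with $a+1$, then $a+1$ with $a+2$, and so on up to $b$. Hence $\Psi_k(T)$ arises by running through $j=2,\dots,k-1$ and exchanging $j-1$ with $j$ whenever $j$ is not a leader. We show by induction on $j$ that step $j$ of this process is an application of $\tau_{j,k}$.

Just before step $j$ the filling is standard, by induction and Lemma \ref{invol}. The entries $j,\dots,n$ have not moved, so $j$ is in $x_j$ and the pivot is still $P=P_j(T,k)$. The entry $j-1$ is in $x_a$, where $a$ is the largest leader less than $j$.

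If $j$ is a leader, then $x_a$ and $x_j$ are on the same side of the path. They cannot be one NW and one SE of $P$, so $\tau_{j,k}$ does nothing. If $j$ is not a leader, then $a$ and $j$ are the largest entries of $T$ not exceeding $j$ on the two sides of the path. By Lemma \ref{sep}, the one below is SE of $P$ and the one above is NW of $P$. So $\tau_{j,k}$ makes the exchange, moving $j$ to the cell $x_a$, which is on the same side as $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{invol} and \ref{factor}, $\Psi$ is a product of involutions of $SYT(\la)$, so it is a bijection.

We prove $\Inv(T)=\maj(\Psi(T))$ by induction on $n$, the case $n=1$ being trivial. Let $S$ be $\Psi_n(T)$ with the cell of $n$ deleted. For $k<n$, the paths $\pi(\,\cdot\,,k)$ and the maps $\Psi_k$ ignore the entry $n$. Hence each cell of $S$ has the same inversion path in $S$ as in $T$, and $\Psi(S)$ is $\Psi(T)$ with $n$ deleted. Moreover, $n-1$ and $n$ occupy the same cells in $\Psi(T)$ as in $\Psi_n(T)$. It therefore suffices to show that
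\begin{equation}\label{rec}
\Inv(T)-\Inv(S)=
\begin{cases}
n-1&\text{if } n-1\in\Des(\Psi_n(T)),\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Suppose that $\alpha$ of the entries $1,\dots,n-1$ are above $\pi(T,n)$ and $\beta$ are below, so $\alpha+\beta=n-1$. Keep the inversion paths of $T$ attached to their cells, and track the number of inversion pairs as we make the exchanges of Lemma \ref{factor} and then delete $n$. The deletion removes $\beta$ pairs. An exchange of consecutive entries affects only the pair formed by its two cells, say $u$ in the NW and $v$ in the SE. Whatever the paths may be, $v$ is below the path of $u$ and $u$ is above the path of $v$, as one sees from their initial points. So these two cells form an inversion pair exactly when $u$ holds the larger entry.

Finally, $\Psi_n$ puts $n-1$ in the cell of the largest leader, and $P_{n-1}(T,n)$ is the corner of the cell of $n$. Lemmas \ref{sep} and \ref{factor} now give the following.

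If $1$ is below $\pi(T,n)$, then in $\Psi_n(T)$ the entry $n-1$ is SE of that corner, so it is a descent. There are $\alpha$ exchanges, each destroying one pair, and $\Inv(T)-\Inv(S)=\beta+\alpha=n-1$.

If $1$ is above $\pi(T,n)$, then in $\Psi_n(T)$ the entry $n-1$ is NW of that corner, so it is not a descent. There are $\beta$ exchanges, each creating one pair, and $\Inv(T)-\Inv(S)=\beta-\beta=0$.

This proves \eqref{rec}.
\end{proof}

In the example of Section \ref{statistic}, the factors of $\Psi_8$ which make an exchange are the following:
$$\tab{5\\3&6&8\\1&2&4&7}\xrightarrow{\tau_{3,8}}
\tab{5\\2&6&8\\1&3&4&7}\xrightarrow{\tau_{5,8}}
\tab{4\\2&6&8\\1&3&5&7}\xrightarrow{\tau_{6,8}}
\tab{4\\2&5&8\\1&3&6&7}.$$
The pivot is the corner of the cell of $6$ for the first two exchanges, and the corner of the cell of $8$ for the third. The first and third exchanges change the path from $8$, but only beyond the pivot in use.

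Since $\Psi$ never moves $n$, we obtain the following.

\begin{corollary}
The statistics $\Inv$ and $\maj$ are equidistributed over $SYT(\la)$, and also over the tableaux in $SYT(\la)$ having $n$ in a prescribed cell.
\end{corollary}

\section{Extensions}\label{extensions}

It is remarked in \cite{HSt} that the theory carries over to skew shapes. Our wording of the definitions in Section \ref{statistic} applies to a skew shape without change. A path may now stop short of the origin. By (B), no cell of the shape is SW of its final point, so prolonging it by south and west steps would not affect the side of any entry less than $k$.

\begin{theorem}
Theorem \ref{main} holds for every skew shape $\la/\mu$.
\end{theorem}

\begin{proof}
A skew shape which contains two cells, one weakly southwest of the other, contains the whole rectangle that they span. Hence (A) and (B) hold. Deleting the largest entry of a standard skew tableau leaves a standard skew tableau. Sections \ref{statistic} and \ref{bijection} use nothing else about the shape.
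\end{proof}

Haglund and Sergel \cite{HSe} also study maps $\Psi_k^{(d)}$ which cycle only the entries $m,\dots,k-1$, where $m=\max(k-d,1)$. The leaders are then those of these entries on the same side of $\pi(T,k)$ as $m$. The proof of Lemma \ref{factor}, started at $j=m+1$, gives
$$\Psi_k^{(d)}=\tau_{k-1,k}\circ\cdots\circ\tau_{m+1,k}.$$
So these maps are bijections as well.

\section{Concluding Remarks}

Reversing the order of the factors in Lemma \ref{factor} gives
$$\Psi_k^{-1}=\tau_{2,k}\circ\tau_{3,k}\circ\cdots\circ\tau_{k-1,k},$$
which is a closed form for the map computed by the six-step algorithm of \cite{HSt}.

The operator $\Swap_{j-1,k}$ of \cite{HSe} exchanges $j-1$ and $j$ when they lie on opposite sides of the full path $\pi(T,k)$. By Lemma \ref{sep}, this happens exactly when one is NW and the other SE of $P_j(T,k)$, so $\Swap_{j-1,k}=\tau_{j,k}$. What the pivot adds is a proof that this operator is an involution, and that the factorization of $\Psi_k$ is valid even though the path changes from one factor to the next.

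\end{document}
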